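\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,enumitem}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{hypoth}{Hypothesis}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\ml}{\mathcal}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\I}{\mathrm{I}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[Hyperbolic systems with Zygmund-type coefficients]
{Loss of derivatives for hyperbolic systems with Zygmund-type coefficients depending on time and space}
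\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study first-order hyperbolic systems whose coefficients have second differences in time and first differences in space of size $r(\log\frac1r)^\alpha$.
For systems with constant multiplicities, a corrected energy with frequency-dependent weights gives well-posedness with no loss for $\alpha=0$, an arbitrarily small loss for $0<\alpha<1$, and a finite loss for $\alpha=1$.
This extends to coefficients depending on $x$ the results of Colombini, Del Santo, Fanelli and M\'etivier [\emph{Comm. Partial Differential Equations} \textbf{40} (2015)], and integral conditions in time are allowed.
For Friedrichs symmetrizable systems with arbitrary multiplicities, we show that the logarithmic exponent of the loss is $\alpha+\frac12$ instead of $\alpha$.
Both exponents are optimal.
\end{abstract}
\maketitle

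\section{Introduction}
Given $T>0$, we study the Cauchy problem
\begin{align}\label{CP}
\ml Lu:=\partial_tu+\sum_{l=1}^nA_l(t,x)\partial_lu=f\ \ \text{in}\ \ (0,T)\times\R^n,\qquad u(0,\cdot)=u_0,
\end{align}
where the $A_l$ are bounded complex $N\times N$ matrices. We write $A(t,x,\xi):=\sum_l\xi_lA_l(t,x)$.
Our goal is to determine the loss of derivatives when the coefficients depend on all variables and their time regularity is measured by second differences.

For the wave equation, log-Lipschitz coefficients produce a finite loss of derivatives \cite{CDGS,CL}, and any modulus of continuity weaker than the Lipschitz one allows some loss \cite{CC}.
Tarama \cite{Tarama} found that second differences give more. For coefficients depending only on $t$, a lower-order correction of the energy yields no loss under a Zygmund condition and a finite loss under a log-Zygmund condition; see \cite{GG} for the intermediate classes.
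For wave equations with coefficients depending also on $x$, a finite loss was proved in \cite{CDFM1} for coefficients which are log-Zygmund in $t$ and log-Lipschitz in $x$.
Estimates without loss were proved in \cite{CDF} for coefficients which are Zygmund in $t$ and Lipschitz in $x$, and in \cite{CDFM2}, in the space $H^{1/2}\times H^{-1/2}$, for coefficients which are Zygmund in $(t,x)$.

Less is known for systems. The classical theory requires a symmetrizer which is Lipschitz in $(t,x)$, see \cite{Friedrichs,Metivier}, and the counterexamples of \cite{CM} show the role of this regularity.
Colombini, Del Santo, Fanelli and M\'etivier \cite{CDFM3} extended Tarama's results to systems with constant multiplicities, but only for coefficients independent of $x$.
For coefficients depending on $(t,x)$, the same authors \cite{CDFM4} treated log-Lipschitz coefficients and symmetrizers, locally in time and with a loss growing linearly in time.
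To our knowledge, it has remained open whether Tarama's results hold for systems with coefficients depending on $x$, and whether they survive when the multiplicities vary.
We answer the first question positively and the second negatively, and we find the optimal substitute in the second case.

Our starting point is the method of Chen and Reissig \cite{CR} for wave equations with coefficients oscillating at $t=0$.
They attach a corrected energy to each dyadic block and absorb its growth by a phase $G_j(t)$. They then sum the blocks by comparing the phases at different levels.
For systems there is a further obstacle, because Tarama's correction removes only those blocks of the time derivative of the symmetrizer which couple different eigenspaces.
In \cite{CDFM3} the remaining blocks are removed by solving an ordinary differential equation in $t$. The $x$-derivative of its solution is not controlled by our assumptions.
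We instead transport the symmetrizer along the regularization parameter, for fixed $(t,x,\xi)$. This controls the diagonal blocks of its $t$- and $x$-derivatives at the same time.

Put $\mu_\alpha(r):=r(\log\frac er)^\alpha$ and $\delta_\tau^2a(t,x):=a(t+\tau,x)+a(t-\tau,x)-2a(t,x)$, and let $\|\cdot\|_p$ be the norm of $L^p(\R_t,L^\infty(\R^n_x))$.

\begin{defn}[Coefficient classes]
For $\alpha\geqslant0$ and $1<p\leqslant\infty$, the class $\ml Z_p^\alpha$ consists of the bounded continuous matrix functions $a$ on $\R\times\R^n$ such that, for some $C_0>0$,
\begin{description}
\item[(Z1)] $|a(t,x+y)-a(t,x)|\leqslant C_0\mu_\alpha(|y|)$ for all $t,x$ and $0<|y|\leqslant1$;
\item[(Z2)] $\|\delta_\tau^2a\|_p\leqslant C_0\mu_\alpha(\tau)$ for $0<\tau\leqslant1$.
\end{description}
\end{defn}
Multiplication by a smooth cut-off in $t$ preserves these conditions, so they matter only near $[0,T]$.

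\begin{hypoth}[Constant multiplicities]\label{HypA}
The matrices $A_l$ belong to $\ml Z_p^\alpha$. There is $d_0>0$ such that, for $(t,x)\in[0,T]\times\R^n$ and $|\xi|=1$, the matrix $A(t,x,\xi)$ is diagonalizable, its eigenvalues are real, and distinct eigenvalues differ by at least $d_0$.
\end{hypoth}

\begin{hypoth}[Friedrichs symmetrizer]\label{HypB}
The matrices $A_l$ are bounded and continuous and satisfy \textup{(Z1)}. There are $\lambda_0>0$ and a Hermitian $S\in\ml Z_p^\alpha$, with $p\geqslant2$, such that on $[0,T]\times\R^n$ we have $S\geqslant\lambda_0\I$ and all $SA_l$ are Hermitian.
\end{hypoth}

\begin{defn}[Weighted Sobolev spaces, after \cite{CR}]
For $s\in\R$, $\beta\in[0,1]$ and $K\geqslant0$, the space $H^s_{\beta,K}$ is given by the norm
\begin{align*}
\|v\|_{H^s_{\beta,K}}^2:=\sum_{j=0}^{+\infty}\exp\bigl(-K(j+1)^\beta\bigr)2^{2js}\|\Delta_jv\|_{L^2}^2 .
\end{align*}
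\end{defn}
This space equals $H^s$ if $\beta=0$, embeds into every $H^{s-\epsilon}$ if $\beta<1$, and equals $H^{s-K/\log4}$ if $\beta=1$.

By a \emph{solution} on $[0,T^*]$ we mean a distributional solution of \eqref{CP} lying in $L^\infty((0,T^*),H^r)$ for some $r\in(0,1)$.
The products $A_l\partial_lu$ are defined, since multiplication by a bounded $\gamma$-H\"older function is bounded on $H^{r'}$ for $|r'|<\gamma<1$, see \cite[Chapter 2]{BCD}.
A solution is continuous in $H^{r-1}$ and weakly continuous in $H^r$.
For $u_0\in H^s$ and $f\in L^1((0,T),H^s)$, we set
\begin{align*}
\ml N_s(t):=\|u_0\|_{H^s}+\int_0^t\|f(\tau)\|_{H^s}\dd\tau .
\end{align*}

\begin{theorem}[Constant multiplicities]\label{Thm1}
Assume Hypothesis \ref{HypA} with $\alpha\in[0,1]$ and $p\in(1,\infty]$. Let $\frac1p+\frac1{p'}=1$ and $s\in(0,1)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Suppose that $\beta:=\alpha p'\leqslant1$. Then there are $K,C>0$ and $T^*\in(0,T]$, with $T^*=T$ if $\beta<1$, such that for all $u_0\in H^s$ and $f\in L^1((0,T),H^s)$ the problem \eqref{CP} has a unique solution on $[0,T^*]$, and
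\begin{align}\label{Est1}
\|u(t)\|_{H^s_{\beta,Kt}}\leqslant C\ml N_s(t)\ \ \text{for}\ \ t\in[0,T^*].
\end{align}
\item Suppose that the second spatial derivatives of the $A_l$ are bounded. Then, without restriction on $\alpha p'$, there are $K,C,T^*>0$ such that \eqref{CP} has a unique solution on $[0,T^*]$ for all such data, and
\begin{align}\label{Est1b}
\|u(t)\|_{H^s_{\alpha,Kt^{1/p'}}}\leqslant C\ml N_s(t)\ \ \text{for}\ \ t\in[0,T^*].
\end{align}
\end{enumerate}
If $\alpha=0$, then $u\in\ml C([0,T],H^s)$, and the estimate $\|u(t)\|_{H^s}\leqslant C\ml N_s(t)$ also holds for $s\in\{0,1\}$ and $u\in\ml C^1([0,T],H^\infty)$.
\end{theorem}

\begin{theorem}[Arbitrary multiplicities]\label{Thm2}
Assume Hypothesis \ref{HypB} with $\beta:=\alpha+\frac12\leqslant1$, and let $s\in(0,1)$. Then there are $K,C>0$ and $T^*\in(0,T]$, with $T^*=T$ if $\beta<1$, such that for all $u_0\in H^s$ and $f\in L^1((0,T),H^s)$ the problem \eqref{CP} has a unique solution on $[0,T^*]$, and
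\begin{align}\label{Est2}
\|u(t)\|_{H^s_{\beta,K\sqrt t}}\leqslant C\ml N_s(t)\ \ \text{for}\ \ t\in[0,T^*].
\end{align}
\end{theorem}

For $\ml L=\partial_t+A(t)\partial_x$, let $E(t,\xi)$ solve $\partial_tE=-i\xi A(t)E$ with $E(0,\xi)=\I$. Then $\widehat u(t,\xi)=E(t,\xi)\widehat u_0(\xi)$ when $f=0$.

\begin{theorem}[Optimality]\label{Thm3}
Let $\alpha\geqslant0$ and $\beta>0$, and let $\omega\geqslant1$ satisfy $\omega(\xi)=o((\log\xi)^\beta)$ as $\xi\to+\infty$. In each of the two cases below there are a $2\times2$ matrix $A=A(t)\in\ml Z^\alpha_\infty$ and sequences $t_\nu\downarrow0$, $\xi_\nu\to+\infty$ such that
\begin{align}\label{Lower}
|E(t_\nu,\xi_\nu)|\geqslant\exp\bigl(\nu\,\omega(\xi_\nu)\bigr).
\end{align}
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\beta=\alpha$, and $A$ satisfies Hypothesis \ref{HypA} with $p=\infty$.
\item $\beta=\alpha+\frac12$, and $A$ satisfies Hypothesis \ref{HypB} with $p=\infty$.
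\end{enumerate}
\end{theorem}

\begin{remark}
Let the coefficients be Zygmund in $t$ and Lipschitz in $x$. Then \cite{CDFM4} gives a local estimate with a finite loss, whereas Theorem \ref{Thm1} gives an estimate on $[0,T]$ without loss.
If $\alpha>0$ or $p<\infty$, the elements of $\ml Z_p^\alpha$ need not be log-Lipschitz, so \cite{CDFM4} does not apply.
The case $\alpha=1$, $p=\infty$ is the analogue of \cite{CDFM1} for systems.
\end{remark}

\begin{remark}
Since $E$ is continuous in $\xi$, \eqref{Lower} excludes an estimate with loss $\exp(K\omega(|D_x|))$ for every $K$ and on every time interval $[0,T^*]$.
The choice $\omega=1$ shows that Zygmund coefficients can cause a loss once the multiplicities vary.
The choice $\omega=\log(e+\xi)$ shows that, for $p=\infty$, the thresholds for a finite loss are exactly $\alpha=1$ under Hypothesis \ref{HypA} and $\alpha=\frac12$ under Hypothesis \ref{HypB}.
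Section \ref{Sec:examples} contains two further examples, one of which answers a question raised in \cite{CDFM2}.
\end{remark}

\medskip\paragraph{Notation.}
The constants $c,C>0$ may depend on the coefficients, $T$ and $s$, but never on dyadic indices or on $u$.
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\R^n)$, and $\theta:=\min\{s,1-s\}$.
Fix a smooth even function $\chi$, nonincreasing on $[0,\infty)$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Set $\chi_m:=\chi(2^{-m}|\cdot|)$, $\Delta_0:=\chi_0(D_x)$ and $\Delta_j:=\chi_j(D_x)-\chi_{j-1}(D_x)$ for $j\geqslant1$.
In the proofs, $u_j:=\Delta_ju$ and the initial datum is written $u(0)$.

\section{Regularization and the symmetrizer}

\subsection{Approximation of the coefficients}
After a cut-off, all elements of $\ml Z_p^\alpha$ in Sections 2--4 have compact support in $t$. Then (Z1) and (Z2) give, for all $m\geqslant0$, $y\in\R^n$ and $\tau\in\R$,
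\begin{align}
|a(t,x+y)-a(t,x)|&\leqslant C2^{-m}(m+1)^\alpha(1+2^m|y|),\label{Zx}\\
\|\delta^2_\tau a\|_p&\leqslant C2^{-m}(m+1)^\alpha(1+2^m|\tau|).\label{Zt}
\end{align}
We define $a^{(m)}:=\chi_m(D_t)\chi_m(D_x)a$ and fix $\sigma\in(0,1-\frac1p)$.

\begin{lemma}\label{Lem:reg}
For $a\in\ml Z_p^\alpha$ and $m\geqslant0$, we have
\begin{align}
2^m\|a-a^{(m)}\|_p+2^{-m}\|\partial_t^2a^{(m)}\|_p&\leqslant C(m+1)^\alpha,\label{R1}\\
\|\nabla_xa^{(m)}\|_\infty+2^{-m}\|\nabla_x\partial_ta^{(m)}\|_\infty&\leqslant C(m+1)^\alpha,\label{R2}\\
\|a-a^{(m)}\|_\infty+2^{-m}\|\partial_ta^{(m)}\|_\infty&\leqslant C2^{-\sigma m},\label{R3}\\
\|\partial_ta^{(m)}\|_p&\leqslant C(m+1)^{\alpha+1}.\label{R4}
\end{align}
\end{lemma}
\begin{proof}
The kernel of $\chi_m(D_x)$ has integral one and its gradient has integral zero. Hence \eqref{Zx} gives \eqref{R2} and
\begin{align}\label{Rx}
\|a-\chi_m(D_x)a\|_\infty\leqslant C2^{-m}(m+1)^\alpha .
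\end{align}
The kernel $\kappa_m$ of $\chi_m(D_t)$ is even, so
\begin{align*}
\chi_m(D_t)a-a=\frac12\int\kappa_m(\tau)\delta_\tau^2a\dd\tau,\qquad
\partial_t^2\chi_m(D_t)a=\frac12\int\kappa_m''(\tau)\delta_\tau^2a\dd\tau .
\end{align*}
Together with \eqref{Zt} and \eqref{Rx}, this proves \eqref{R1}.
The difference $g_m:=a^{(m+1)}-a^{(m)}$ satisfies $g_m=\chi_{m+2}(D_t)g_m$. By Young's inequality,
\begin{align*}
\|g_m\|_\infty+2^{-m}\|\partial_tg_m\|_\infty\leqslant C2^{m/p}\|g_m\|_p\leqslant C2^{-\sigma m},\qquad
\|\partial_tg_m\|_p\leqslant C(m+1)^\alpha .
\end{align*}
Since $a^{(m)}\to a$ pointwise, summation gives \eqref{R3} and \eqref{R4}.
\end{proof}

\subsection{A dyadic commutator estimate}
The blocks of $u$ satisfy
\begin{align}\label{Block}
\ml Lu_j=\Delta_j\ml Lu-\ml C_j,\qquad\ml C_j:=\sum_{l=1}^n[\Delta_j,A_l]\partial_lu .
\end{align}

\begin{lemma}\label{Lem:comm}
Let the $A_l$ be bounded and satisfy \textup{(Z1)}, and let $u\in H^r$ with $r>0$. With $k:=\max\{j,m\}$, we have
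\begin{align*}
\|\ml C_j\|\leqslant C\sum_{m=0}^{+\infty}(k+1)^\alpha2^{m-k}\|u_m\| .
\end{align*}
\end{lemma}
\begin{proof}
If $|j-m|\leqslant3$, the kernel of the commutator and \eqref{Zx} give $\|[\Delta_j,A_l]\partial_lu_m\|\leqslant C2^{-j}(j+1)^\alpha\|\partial_lu_m\|$.
If $|j-m|\geqslant4$, the spectral supports give
\begin{align*}
[\Delta_j,A_l]\partial_lu_m=\Delta_j\bigl((A_l-\chi_{k-4}(D_x)A_l)\partial_lu_m\bigr),
\end{align*}
and we apply \eqref{Rx}. In both cases $\|\partial_lu_m\|\leqslant C2^m\|u_m\|$.
\end{proof}

\subsection{Symbolic calculus on an annulus}
Let $\Omega:=\{\frac18<|\xi|<8\}$, and let $\psi\in\ml C_c^\infty(\Omega)$ be real and equal to $1$ for $\frac14\leqslant|\xi|\leqslant4$.
For a matrix symbol $a$ on $\R^n\times\Omega$, put
\begin{align*}
|a|_*:=\max_{|\gamma|\leqslant n+2}\ \sup_{\R^n\times\Omega}|\partial_\xi^\gamma a| .
\end{align*}
Given $j$, we write $h:=2^{-j}$ and denote by $\Op(a)$ the left quantization of $(a\psi)(x,h\xi)$.
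Let $V_j$ be the space of $L^2$ functions with spectrum in $\{2^{j-2}\leqslant|\xi|\leqslant2^{j+2}\}$, or in $\{|\xi|\leqslant4\}$ if $j=0$.
For $j\geqslant1$, we have $\Op(\psi a)=\Op(a)$ and $\Op(\I)=\I$ on $V_j$.

\begin{lemma}\label{Lem:calc}
In the operator norm of $L^2$, we have $\|\Op(a)\|\leqslant C|a|_*$ and
\begin{align*}
\|\Op(a)\Op(b)-\Op(\psi ab)\|\leqslant Ch|a|_*|\nabla_xb|_*,\qquad
\|\Op(a)^*-\Op(a^*)\|\leqslant Ch|\nabla_xa|_* .
\end{align*}
In particular, $\|[\Op(\phi),\Op(b)]\|\leqslant Ch|\phi|_*|\nabla_xb|_*$ for scalar $\phi=\phi(\xi)$.
\end{lemma}
\begin{proof}
We have $\Op(a)v(x)=\int k_a(x,z)v(x+hz)\dd z$, where
\begin{align*}
k_a(x,z):=(2\pi)^{-n}\int e^{-iz\cdot\xi}(a\psi)(x,\xi)\dd\xi,\qquad|k_a(x,z)|\leqslant C|a|_*\langle z\rangle^{-n-2}.
\end{align*}
This gives the first bound. The composition is
\begin{align*}
\iint k_a(x,z)k_b(x+hz,z')v(x+hz+hz')\dd z\dd z'.
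\end{align*}
Replacing $k_b(x+hz,z')$ by $k_b(x,z')$ produces $\Op(\psi ab)v$, and changes that kernel by at most $Ch|z||\nabla_xb|_*\langle z'\rangle^{-n-2}$.
The adjoint has the kernel $k_{a^*}(x+hz,z)$ and is treated in the same way.
\end{proof}

\subsection{Transport of the symmetrizer across scales}
We assume Hypothesis \ref{HypA} until the end of Section \ref{Sec:energy}. For $t\in[0,T]$, define
\begin{align*}
q_m(t)&:=(m+1)^\alpha+\sum_l\Bigl(2^m\|(A_l-A_l^{(m)})(t)\|_{L^\infty}+2^{-m}\|\partial_t^2A_l^{(m)}(t)\|_{L^\infty}\Bigr),\\
r_m(t)&:=\sum_l\|\partial_tA_l^{(m)}(t)\|_{L^\infty},\qquad\rho(t):=1+\sum_{m=0}^{+\infty}2^{-\sigma m}r_m(t).
\end{align*}
Lemma \ref{Lem:reg} shows that
\begin{align}\label{qr}
\|q_m\|_{L^p(0,T)}\leqslant C(m+1)^\alpha,\qquad2^{-m}r_m\leqslant C2^{-\sigma m},\qquad\rho\in L^1(0,T).
\end{align}

The regularized symbol $A^{(m)}:=\sum_l\xi_lA_l^{(m)}$ need not be hyperbolic, so we work with clusters of eigenvalues.
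Put $d_1:=d_0/8$. For $\xi\in\Omega$, the matrix $A(t,x,\xi)$ lies in the set $\ml K$ of diagonalizable matrices with norm at most a fixed constant, real spectrum, and gaps at least $d_1$ between distinct eigenvalues.
This set is compact, because the identity $\prod_k(M-\lambda_k)=0$, taken over the distinct eigenvalues, passes to the limit along a subsequence.

Hence, for $M$ in a small neighborhood of $\ml K$, the spectrum lies within $d_1/5$ of the spectrum of an element of $\ml K$. Two eigenvalues of $M$ belong to the same cluster if their distance is less than $d_1/2$.
Let $\Pi_k$ be the Riesz projections of the clusters, and let $\lambda_k:=\re\tr(M\Pi_k)/\tr\Pi_k$. For a matrix $X$, define
\begin{align*}
\Phi(M):=\sum_k\lambda_k\Pi_k,\qquad\ml P(M)X:=\sum_k\Pi_k^*X\Pi_k,\qquad
\ml Q(M)X:=\sum_{k\neq k'}\frac{i\,\Pi_k^*X\Pi_{k'}}{\lambda_k-\lambda_{k'}} .
\end{align*}
These expressions do not depend on the numbering. They are smooth in $M$, with bounded derivatives on a smaller neighborhood of $\ml K$.
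We have $\Phi(M)=M$ on $\ml K$. The map $\ml P$ is a projection which preserves Hermitian matrices, and
\begin{align}\label{Alg}
\Phi^*(\ml PX)=(\ml PX)\Phi,\qquad i\bigl(\Phi^*(\ml QX)-(\ml QX)\Phi\bigr)=\ml PX-X .
\end{align}

By \eqref{R3}, $\ml P_m:=\ml P(A^{(m)})$ is defined on $[0,T]\times\R^n\times\Omega$ for large $m$. For a large integer $m_0$, we set
\begin{align}\label{Rec}
\Sigma_{m_0}:=\ml P_{m_0}\I,\qquad\Sigma_m:=\ml P_m\Sigma_{m-1}\ \ \text{for}\ \ m>m_0 .
\end{align}
This is a discrete form of Kato's adiabatic transport \cite{Kato}, with the scale in place of time.

\begin{lemma}[Symmetrizer]\label{Lem:sym}
If $m_0$ is large enough, then for all $m\geqslant m_0$ the symbol $\Sigma_m$ is Hermitian, $\ml P_m\Sigma_m=\Sigma_m$, and
\begin{align*}
\Sigma_m\geqslant\frac{\I}{2N},\qquad|\Sigma_m|_*\leqslant C,\qquad|\nabla_x\Sigma_m|_*\leqslant C(m+1)^\alpha .
\end{align*}
Moreover,
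\begin{align}\label{Diag}
\partial_t\Sigma_m=(\partial_t\ml P_m)\Sigma_m+W_m\ \ \text{with}\ \ |W_m(t)|_*\leqslant C\rho(t).
\end{align}
\end{lemma}
\begin{proof}
The first two properties follow from \eqref{Rec}. They give
\begin{align*}
\Sigma_m-\Sigma_{m-1}=(\ml P_m-\ml P_{m-1})\Sigma_{m-1},
\end{align*}
and $|\ml P_m-\ml P_{m-1}|_*\leqslant C2^{-\sigma m}$ by \eqref{R3}. Therefore $|\Sigma_m|_*\leqslant C$ and $|\Sigma_m-\Sigma_{m-1}|_*\leqslant C2^{-\sigma m}$, with $C$ independent of $m_0$.
Since $\sum_k\Pi_k=\I$, we have $\Sigma_{m_0}=\sum_k\Pi_k^*\Pi_k\geqslant\I/N$. The lower bound follows for $m_0$ large, and we now fix $m_0$.

Let $\partial$ be $\partial_t$ or a spatial derivative, and put $W_m:=\ml P_m\partial\Sigma_m$.
Differentiating $\Sigma_m=\ml P_m\Sigma_m$ gives
\begin{align}\label{dSigma}
\partial\Sigma_m=(\partial\ml P_m)\Sigma_m+W_m,\qquad\text{and hence}\qquad\ml P_m(\partial\ml P_m)\Sigma_m=0 .
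\end{align}
We differentiate \eqref{Rec}, apply $\ml P_m$ and use the last identity. This yields
\begin{align*}
W_m=W_{m-1}+(\ml P_m-\ml P_{m-1})\partial\Sigma_{m-1}+\ml P_m(\partial\ml P_m)(\Sigma_{m-1}-\Sigma_m).
\end{align*}
Inserting \eqref{dSigma} for $\partial\Sigma_{m-1}$, we find
\begin{align*}
|W_m|_*\leqslant(1+C2^{-\sigma m})|W_{m-1}|_*+C2^{-\sigma m}\bigl(|\partial\ml P_{m-1}|_*+|\partial\ml P_m|_*\bigr).
\end{align*}
As $|W_{m_0}|_*\leqslant C|\partial\ml P_{m_0}|_*$, iteration gives
\begin{align*}
|W_m|_*\leqslant C\sum_{k\geqslant m_0}2^{-\sigma k}|\partial\ml P_k|_* .
\end{align*}
For $\partial=\partial_t$ we have $|\partial\ml P_k|_*\leqslant Cr_k$, which proves \eqref{Diag}.
For a spatial derivative, \eqref{R2} gives $|\partial\ml P_k|_*\leqslant C(k+1)^\alpha$. Then $|W_m|_*\leqslant C$, and \eqref{dSigma} gives the bound for $\nabla_x\Sigma_m$.
\end{proof}

\section{Energy estimates for constant multiplicities}\label{Sec:energy}

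\subsection{The localized corrected energy}
For $j\geqslant m_0$ and $h=2^{-j}$, we define
\begin{align*}
R_j:=\ml Q(A^{(j)})(\partial_t\ml P_j)\Sigma_j,\qquad\Theta_j:=\Sigma_j+hR_j,\qquad B_j:=\Phi(A^{(j)}).
\end{align*}
The term $hR_j$ is the correction of Tarama type, as in \cite{Tarama,CDFM3}.
For a large integer $j_0>m_0$, let
\begin{align*}
\ml T_j:=\tfrac12\bigl(\Op(\Theta_j)+\Op(\Theta_j)^*\bigr)\ \ \text{if}\ \ j\geqslant j_0,\qquad\ml T_j:=\I\ \ \text{if}\ \ j<j_0 .
\end{align*}

\begin{lemma}[Localized estimate]\label{Lem:local}
If $j_0$ is large enough, the operators $\ml T_j$ are uniformly bounded on $L^2$, and every $v\in V_j$ satisfies
\begin{align}\label{Pos}
(\ml T_jv,v)\geqslant c\|v\|^2,\qquad\re(\ml T_j|D_x|^2v,v)\geqslant0 .
\end{align}
If $v:[0,T]\to V_j$ is absolutely continuous, then almost everywhere
\begin{align}\label{Local}
\frac{\mathrm d}{\mathrm dt}(\ml T_jv,v)\leqslant C(q_j+\rho)\|v\|^2+2\re(\ml T_j\ml Lv,v).
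\end{align}
\end{lemma}
\begin{proof}
For $j<j_0$, the assertions follow from Bernstein's inequality. Let $j\geqslant j_0$.
The chain rule, \eqref{R2}, \eqref{qr} and Lemma \ref{Lem:sym} give
\begin{align*}
h|R_j|_*&\leqslant Chr_j\leqslant C2^{-\sigma j},\\
h|\nabla_xR_j|_*&\leqslant Ch(2^j+r_j)(j+1)^\alpha\leqslant C(j+1)^\alpha,\\
h|\partial_tR_j|_*&\leqslant Ch(2^jq_j+r_j^2+r_j\rho)\leqslant C(q_j+\rho).
\end{align*}
In the last line we used $hr_j^2\leqslant C2^{-\sigma j}r_j\leqslant C\rho$.
Thus $\Theta_j$, $B_j$ and $\Sigma_j^{\pm1/2}$ are bounded in $|\cdot|_*$, and their spatial gradients are $O((j+1)^\alpha)$.

Lemma \ref{Lem:calc} now shows, uniformly for $v\in V_j$ as $j\to\infty$, that
\begin{align*}
(\ml T_jv,v)&=\|\Op(\Sigma_j^{1/2})v\|^2+o(1)\|v\|^2,\\
\|v\|&\leqslant\|\Op(\Sigma_j^{-1/2})\Op(\Sigma_j^{1/2})v\|+o(1)\|v\|,\\
(\ml T_j|hD_x|^2v,v)&=(\ml T_j|hD_x|v,|hD_x|v)+o(1)\|v\|^2 .
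\end{align*}
These relations imply \eqref{Pos} for large $j_0$.

Since $A=\Phi(A)$, we have $|B_j-A|_*\leqslant Chq_j$. Hence
\begin{align*}
\partial_tv=-ih^{-1}\Op(B_j)v+\ml Lv+g\ \ \text{with}\ \ \|g\|\leqslant Cq_j\|v\| .
\end{align*}
We differentiate $(\ml T_jv,v)=\re(\Op(\Theta_j)v,v)$. The first term in $\partial_tv$ contributes
\begin{align*}
\re\Bigl(ih^{-1}\bigl(\Op(B_j)^*\Op(\Theta_j)-\Op(\Theta_j)\Op(B_j)\bigr)v,v\Bigr).
\end{align*}
By Lemma \ref{Lem:calc} and $(j+1)^\alpha\leqslant q_j$, it follows that
\begin{align*}
\frac{\mathrm d}{\mathrm dt}(\ml T_jv,v)\leqslant\re(\Op(F_j)v,v)+Cq_j\|v\|^2+2\re(\ml T_j\ml Lv,v),
\end{align*}
where $F_j:=\partial_t\Theta_j+ih^{-1}(B_j^*\Theta_j-\Theta_jB_j)$.
By \eqref{Alg} and \eqref{dSigma},
\begin{align*}
B_j^*\Sigma_j=\Sigma_jB_j,\qquad i(B_j^*R_j-R_jB_j)=-(\partial_t\ml P_j)\Sigma_j .
\end{align*}
With \eqref{Diag}, this gives $F_j=W_j+h\partial_tR_j$. Therefore $|F_j|_*\leqslant C(q_j+\rho)$, which proves \eqref{Local}.
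\end{proof}

\subsection{Construction and comparison of the phases}
Let $\beta=\alpha p'\leqslant1$. As in \cite{CR}, we need phases which absorb $q_j$ and can be compared at different levels.
Here the functions $q_j$ have no prescribed shape, so we define the phases by a variational formula. For $M\geqslant1$ and $\delta>0$, let
\begin{align*}
G_j(t):=\sup\Bigl\{M\int_0^tq_{m(\tau)}(\tau)\dd\tau-\delta\operatorname{Var}(m)\Bigr\}.
\end{align*}
The supremum is over all step functions $m:[0,t]\to\mathbb N_0$ with $m(t)=j$. A step may consist of a single point, and $\operatorname{Var}$ is the total variation.

\begin{lemma}[Absorption and comparison]\label{Lem:phase}
There are $K,C>0$ and $T^*\in(0,T]$, depending on $M$ and $\delta$, with $T^*=T$ if $\beta<1$, such that for $0\leqslant t\leqslant t'\leqslant T^*$,
\begin{align}
0=G_j(0)\leqslant G_j(t)&\leqslant C+Kt(j+1)^\beta,\label{G1}\\
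G_j(t')-G_j(t)&\geqslant M\int_t^{t'}q_j\dd\tau,\label{G2}\\
|G_j(t)-G_m(t)|&\leqslant\delta|j-m| .\label{G3}
\end{align}
\end{lemma}
\begin{proof}
A step function with variation $V$ takes at most $V+1$ values, none larger than $j+V$. By \eqref{qr} and the inequalities of H\"older and Young,
\begin{align*}
M\int_0^tq_{m(\tau)}\dd\tau&\leqslant CMt^{1/p'}(V+1)^{1/p}(j+V+1)^\alpha\\
&\leqslant\tfrac\delta2(V+1)+Kt\bigl((j+1)^\beta+V^\beta\bigr).
\end{align*}
We have $KtV^\beta\leqslant\frac\delta2V+C$ if $\beta<1$ and $t\leqslant T$, and also if $\beta=1$ and $t\leqslant T^*:=\min\{T,\delta/(2K)\}$. This proves the upper bound in \eqref{G1}; the constant function gives the lower bound.
Extending a step function by the value $j$ gives \eqref{G2}. Changing its value at the single point $t$ gives \eqref{G3}.
\end{proof}

\subsection{Estimate of the total energy}
We include a viscosity term, which will be used to construct solutions.

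\begin{prop}\label{Prop:apriori}
In each case of Theorem \ref{Thm1} there are $K,C,T^*$ as stated there with the following property.
Let $\varepsilon\geqslant0$ and $u\in L^\infty((0,T^*),H^{s'})$ for some $s'>s$, and suppose that $f:=\ml Lu+\varepsilon|D_x|^2u\in L^1((0,T^*),H^s)$.
Then \eqref{Est1}, respectively \eqref{Est1b}, holds. Moreover, the norm on its left-hand side dominates the $H^{s/2}$ norm, uniformly on $[0,T^*]$.
\end{prop}

\begin{proof}[Proof in case \textup{(a)}]
Let $e_j:=(\ml T_ju_j,u_j)$. By \eqref{Block} and Lemma \ref{Lem:local},
\begin{align}\label{ej}
e_j'\leqslant C(q_j+\rho)e_j+C\|u_j\|\bigl(\|\Delta_jf\|+\|\ml C_j\|\bigr).
\end{align}
We choose $\delta:=\theta\log2$ and set
\begin{align*}
\ml E:=\sum_je^{-G_j}2^{2js}e_j,\qquad X_j:=e^{-G_j/2}2^{js}\|u_j\| .
\end{align*}
The function $\exp(M\int_0^tq_j-G_j)$ is nonincreasing by \eqref{G2}. Hence
\begin{align}\label{Int}
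e^{-G_j(t)}e_j(t)\leqslant e_j(0)+\int_0^te^{-G_j}(e_j'-Mq_je_j)\dd\tau .
\end{align}
For $k=\max\{j,m\}$, we have $2^{m-k}2^{(j-m)s}\leqslant2^{-\theta|j-m|}$ and $(k+1)^2\leqslant(1+|j-m|)(j+1)(m+1)$.
Lemma \ref{Lem:comm}, \eqref{G3} and Young's inequality for sequences therefore give
\begin{align*}
\sum_je^{-G_j}2^{2js}\|u_j\|\|\ml C_j\|
\leqslant C\sum_{j,m}(k+1)^\alpha2^{-\theta|j-m|/2}X_jX_m
\leqslant C\sum_j(j+1)^\alpha X_j^2,
\end{align*}
where $C$ does not depend on $M$. The last sum is bounded in time because $s'>s$.

We insert \eqref{ej} into \eqref{Int} and sum with the weights $2^{2js}$. Since $q_j\geqslant(j+1)^\alpha$, a large $M$ absorbs both $Cq_je_j$ and the commutator terms. We obtain
\begin{align}\label{Total}
\ml E(t)\leqslant\ml E(0)+C\int_0^t\bigl(\rho\,\ml E+\ml E^{1/2}\|f\|_{H^s}\bigr)\dd\tau .
\end{align}
The function $\ml E$ is bounded and $\rho$ is integrable, so Gronwall's inequality gives $\ml E(t)^{1/2}\leqslant C\ml N_s(t)$. By \eqref{G1}, this is \eqref{Est1}.
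The last assertion is clear if $\beta<1$, and follows from $KT^*\leqslant\delta/2$ if $\beta=1$.
\end{proof}

\begin{proof}[Proof in case \textup{(b)}]
We use frequency cut-offs which shrink in time, as in the classical microlocal energy method. The leading part of the commutator then has a favorable sign.

Let $\zeta$ equal $1$ on $(-\infty,2]$, $0$ on $[4,\infty)$, and $(1+\exp(\frac1{4-r}-\frac1{r-2}))^{-1}$ for $r\in(2,4)$. Both $\zeta$ and $\eta:=\sqrt{-\zeta\zeta'}$ are smooth.
Put $\ell(\xi):=(\log_2|\xi|)^2$, and let $0\leqslant t\leqslant1/\Lambda$, where $\Lambda$ is chosen below.
For $j\geqslant j_0$, let $Z_j$, $Z_j^\sharp$ and $Y_j$ be the Fourier multipliers obtained by evaluating $\zeta$, $\zeta'$ and $\eta$ at $\ell(h\xi)+\Lambda t$. They map $L^2$ into $V_j$.
With $v_j:=Z_ju$ and $\tilde u_j:=\sum_{|m-j|\leqslant5}u_m$, we have $\|u_j\|\leqslant\|v_j\|\leqslant\|\tilde u_j\|$.

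A second-order Taylor expansion of $A_l$ in the kernel of the commutator gives
\begin{align*}
\Bigl\|\sum_l[Z_j,A_l]\partial_l\tilde u_j-\Op(\nabla_xA\cdot\nabla_\xi\ell)Z_j^\sharp u\Bigr\|\leqslant Ch\|\tilde u_j\| .
\end{align*}
For $|m-j|\geqslant6$ we argue as in Lemma \ref{Lem:comm}, now with $\|A_l-\chi_{k-5}(D_x)A_l\|_{L^\infty}\leqslant C2^{-2k}$ and $k=\max\{j,m\}$.
Setting $Q_j:=\Lambda-\Op(\nabla_xA\cdot\nabla_\xi\ell)$, we arrive at
\begin{align*}
\ml Lv_j+\varepsilon|D_x|^2v_j=Z_jf+Q_jZ_j^\sharp u+g_j,\qquad\|g_j\|\leqslant C\sum_m2^{m-2k}\|u_m\| .
\end{align*}
By \eqref{Pos}, we can fix $\Lambda$ such that $\re(\ml T_jQ_jw,w)\geqslant0$ for all $w\in V_j$.
By Lemma \ref{Lem:calc}, $Z_j$ and $Y_j$ commute with $\ml T_jQ_j$ up to $O(h(j+1)^\alpha)$. Since $Z_jZ_j^\sharp=-Y_j^2$,
\begin{align*}
\re(\ml T_jQ_jZ_j^\sharp u,v_j)\leqslant-\re(\ml T_jQ_jY_ju,Y_ju)+Ch(j+1)^\alpha\|\tilde u_j\|^2\leqslant Ch(j+1)^\alpha\|\tilde u_j\|^2 .
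\end{align*}
Lemma \ref{Lem:local} then shows that $e_j:=(\ml T_jv_j,v_j)$ satisfies
\begin{align}\label{ejb}
e_j'\leqslant M(q_j+\rho)e_j+C\|v_j\|\|Z_jf\|+C(j+1)^\alpha\|\tilde u_j\|\sum_m2^{m-2k}\|u_m\|
\end{align}
for some $M$. The same inequality holds for the finitely many $j<j_0$, with $Z_j:=\Delta_j$.

We now take $G_j(t):=M\int_0^tq_j\leqslant Kt^{1/p'}(j+1)^\alpha$ and define $\ml E$ as before.
Choose $T^*\leqslant\min\{T,1/\Lambda\}$ with $K(T^*)^{1/p'}\leqslant\frac s2\log2$. This gives the last assertion of the proposition, and also $2^{ms}\|u_m\|\leqslant C2^{m/4}\ml E^{1/2}$.
The last terms of \eqref{ejb}, summed with the weights $e^{-G_j}2^{2js}$, are therefore at most
\begin{align*}
C\sum_{j,m}(k+1)^\alpha2^{(j-m)s}2^{m-2k}2^{k/2}\,\ml E\leqslant C\sum_{j,m}(k+1)^\alpha2^{-k/2}\,\ml E\leqslant C\ml E .
\end{align*}
The symbols of the $Z_j$ have bounded overlap. Thus $\ml E(0)\leqslant C\|u(0)\|_{H^s}^2$ and \eqref{Total} holds again, which gives \eqref{Est1b}.
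\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{Thm1}}
Let $u\in L^\infty H^r$ be a solution with zero data. Proposition \ref{Prop:apriori}, with $r/2$ in place of $s$, shows that $u$ vanishes on a time interval whose length is independent of the initial time. Iteration gives uniqueness.

For $\varepsilon>0$ and smooth data, the equation $\ml Lu+\varepsilon|D_x|^2u=f$ has a solution in $\ml C([0,T],H^1)$, by Duhamel's formula for the heat semigroup and the contraction principle.
We let $\varepsilon\downarrow0$ while approximating the data in $H^s\times L^1H^s$.
By Proposition \ref{Prop:apriori}, the solutions are bounded in $L^\infty((0,T^*),H^{s/2})$. By the equation, they are equicontinuous in $H^{s/2-2}$.
A subsequence therefore converges weakly at every time to a solution of \eqref{CP}, and the estimates pass to the limit.

Finally, let $\alpha=0$. Data of regularity $s'\in(s,1)$ give solutions which are continuous in $H^s$, so continuity for general data follows by density.
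For $s=0$, we use the commutator theorem of Coifman and Meyer \cite[Theorem 35]{CoMe}. It states that
\begin{align*}
\|[P,a]\partial_lv\|\leqslant C\|\nabla a\|_{L^\infty}\|v\|
\end{align*}
for Lipschitz $a$, uniformly for Fourier multipliers $P$ in a bounded set of symbols of order zero.
Applying it to finite sums $P=\sum\pm\Delta_j$ and averaging over the signs, we obtain $\sum_j\|\ml C_j\|^2\leqslant C\|u\|^2$.
Take $\delta=1$, and let $M$ be the constant in \eqref{ej}. The phases are bounded by \eqref{G1}, so \eqref{ej} and \eqref{Int} give \eqref{Total} with $s=0$.
The case $s=1$ follows by applying this estimate to $\ml L\partial_iu=\partial_i\ml Lu-\sum_l(\partial_iA_l)\partial_lu$ and using Gronwall's inequality. \qed

\section{Energy estimates for symmetrizable systems}
We now assume Hypothesis \ref{HypB} and put $\beta=\alpha+\frac12$. Since $S$ has compact support in $t$, we may take $p=2$.
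Without a spectral gap there is no corrector, and the phase must absorb all of $|\partial_tS^{(J)}|$.
This function can have size $J^{\alpha+1}$. Along every curve of bounded speed, however, its mean is only $O(J^{\alpha+1/2})$. We therefore let the phase depend on $x$.

\subsection{A mean-square bound along curves}
For functions of one variable, the gain of a square root in the next lemma is a classical orthogonality phenomenon; compare \cite{WZ}.

\begin{lemma}\label{Lem:curve}
Let $c_0>0$. For every $\gamma:\R\to\R^n$ with Lipschitz constant at most $c_0$,
\begin{align*}
\int_0^T\bigl|(\partial_tS^{(J)})(t,\gamma(t))\bigr|^2\dd t\leqslant C(J+1)^{2\beta},
\end{align*}
where $C$ is independent of $J$ and $\gamma$.
\end{lemma}
\begin{proof}
The function $F(t):=S(t,\gamma(t))$ is bounded and compactly supported. By \eqref{Zx} and \eqref{Zt}, $\|\delta^2_{2^{-m}}F\|_{L^2}\leqslant C2^{-m}(m+1)^\alpha$. Plancherel's theorem gives
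\begin{align*}
\int_{2^m\leqslant|\tau|\leqslant2^{m+1}}\tau^2|\widehat F(\tau)|^2\dd\tau\leqslant C(m+1)^{2\alpha}.
\end{align*}
Summing over $m\leqslant J$, we find $\|\kappa_J'*F\|_{L^2}\leqslant C(J+1)^\beta$.
Let $\tilde\kappa_J$ be the kernel of $\chi_J(D_x)$. The difference $(\partial_tS^{(J)})(t,\gamma(t))-(\kappa_J'*F)(t)$ equals
\begin{align*}
\iint\kappa_J'(\tau)\tilde\kappa_J(y)\bigl(S(t-\tau,\gamma(t)-y)-S(t-\tau,\gamma(t-\tau))\bigr)\dd y\dd\tau .
\end{align*}
The two spatial arguments differ by at most $|y|+c_0|\tau|$. By \eqref{Zx}, the integral is $O((J+1)^\alpha)$.
\end{proof}

\subsection{Weighted estimates for regularized systems}
By \eqref{R3}, there is $J_0$ such that $S^{(J)}\geqslant\frac{\lambda_0}2\I$ on $[0,T]\times\R^n$ for $J\geqslant J_0$. For these $J$, we set
\begin{align*}
H_{l,J}:=\chi_J(D_x)(SA_l),\qquad A_{l,J}:=(S^{(J)})^{-1}H_{l,J},\qquad\ml L_J:=\partial_t+\sum_lA_{l,J}\partial_l .
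\end{align*}
For $J<J_0$, let $\ml L_J:=\ml L_{J_0}$. The matrices $H_{l,J}$ are Hermitian. By \eqref{Zx}, \eqref{Rx} and Lemma \ref{Lem:reg},
\begin{align}\label{AJ}
|\nabla_xH_{l,J}|+|\nabla_xA_{l,J}|\leqslant C(J+1)^\alpha,\qquad
\int_0^t\|A_{l,J}-A_l\|_{L^\infty}\dd\tau\leqslant C\sqrt t\,2^{-J}(J+1)^\alpha .
\end{align}
The system $\ml L_J$ has a Lipschitz symmetrizer, and all spatial derivatives of its coefficients are bounded. By the classical theory \cite{Friedrichs,Metivier}, it has a propagator $U_J(t,\tau)$ acting on every $H^k$.

\begin{lemma}\label{Lem:UJ}
There is $K>0$ such that, with $w_J(t):=\exp(\frac K2\sqrt t(J+1)^\beta)$ and $0\leqslant\tau\leqslant t\leqslant T$,
\begin{align}
\|U_J(t,\tau)\|_{L^2\to L^2}+\|U_J(t,\tau)\|_{H^1\to H^1}&\leqslant Cw_J(t),\label{U1}\\
\|U_{J+1}(t,\tau)-U_J(t,\tau)\|_{H^1\to L^2}&\leqslant C2^{-J}w_J(t).\label{U2}
\end{align}
\end{lemma}
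\begin{proof}
We may assume $J\geqslant J_0$. Let $e(v):=\langle S^{(J)}v,v\rangle$ and $F_l(v):=\langle H_{l,J}v,v\rangle$, with the inner product of $\mathbb C^N$.
There is $c_0$, independent of $J$, such that $|F(v)|\leqslant c_0e(v)$. With $Q_J:=\frac2{\lambda_0}|\partial_tS^{(J)}|$, we have
\begin{align}\label{Density}
\partial_te(v)+\operatorname{div}F(v)\leqslant\bigl(Q_J+C(J+1)^\alpha\bigr)e(v)+C|\ml L_Jv||v| .
\end{align}
We define the phase
\begin{align*}
G_J(t,x):=\sup\Bigl\{\int_0^tQ_J(\tau,\gamma(\tau))\dd\tau:\ \gamma(t)=x,\ \operatorname{Lip}\gamma\leqslant c_0\Bigr\}.
\end{align*}
Lemma \ref{Lem:curve} gives $0\leqslant G_J\leqslant C\sqrt t(J+1)^\beta$.
Since $Q_J$ is bounded and Lipschitz, translating curves shows that $G_J$ is Lipschitz in $x$. Restricting and extending curves then shows that it is Lipschitz in $t$.
Extending a curve by a segment gives, for $|z|\leqslant c_0$ and $\tau>0$,
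\begin{align*}
G_J(t+\tau,x+\tau z)\geqslant G_J(t,x)+\int_0^\tau Q_J(t+\tau',x+\tau'z)\dd\tau' .
\end{align*}
Hence $\partial_tG_J-c_0|\nabla_xG_J|\geqslant Q_J$ almost everywhere. We multiply \eqref{Density} by $e^{-G_J}$ and integrate by parts to obtain
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\int e^{-G_J}e(v)\dd x\leqslant C\int e^{-G_J}\bigl((J+1)^\alpha e(v)+|\ml L_Jv||v|\bigr)\dd x .
\end{align*}
If $u$ has data in $H^\infty$ and $\ml L_Ju=0$, then $|\ml L_J\partial_iu|\leqslant C(J+1)^\alpha|\nabla u|$ pointwise. We apply the last inequality to $u$ and to its first spatial derivatives. Gronwall's inequality and the bound for $G_J$ give \eqref{U1}.

By Duhamel's formula and \eqref{AJ}, the left-hand side of \eqref{U2} is at most
\begin{align*}
Cw_{J+1}(t)w_J(t)\sqrt t\,(J+1)^\alpha2^{-J}.
\end{align*}
This gives \eqref{U2} after increasing $K$.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{Thm2}}
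Take $T^*=T$ if $\beta<1$. If $\beta=1$, choose $T^*$ with $K\sqrt{T^*}\leqslant\theta\log2$. By concavity,
\begin{align}\label{wcomp}
w_J(t)\leqslant C2^{\theta|J-k|/2}w_k(t)\ \ \text{for}\ \ t\in[0,T^*].
\end{align}
Let $v\in H^s$ and $k=\max\{j,m\}$. We claim that, uniformly in $J$,
\begin{align}\label{Matrix}
\|\Delta_mU_J(t,\tau)\Delta_jv\|\leqslant C2^{j-k}w_k(t)\|\Delta_jv\| .
\end{align}
For $J\leqslant k$, this is the $L^2$ bound in \eqref{U1} when $k=j$, and the $H^1$ bound when $k=m$.
For $J>k$, we write $U_J=U_k+\sum_{i=k}^{J-1}(U_{i+1}-U_i)$ and use \eqref{U2} together with $\sum_{i\geqslant k}2^{-i}w_i\leqslant C2^{-k}w_k$.

Combining \eqref{wcomp} and \eqref{Matrix}, we obtain
\begin{align*}
w_m(t)^{-1}2^{ms}\|\Delta_mU_J(t,\tau)v\|\leqslant C\sum_j2^{-\theta|j-m|/2}2^{js}\|\Delta_jv\| .
\end{align*}
Thus the operators $U_J(t,\tau):H^s\to H^s_{\beta,K\sqrt t}$ are uniformly bounded.
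The solutions of $\ml L_Ju=f$ with the given initial datum therefore satisfy \eqref{Est2} uniformly, and they are bounded in $L^\infty H^{s/2}$.
The coefficients $A_{l,J}$ satisfy (Z1) uniformly and converge uniformly to $A_l$. Hence they converge in every spatial H\"older norm of order less than one.
As in Section \ref{Sec:energy}, a subsequence of these solutions converges weakly to a solution of \eqref{CP} satisfying \eqref{Est2}.

For uniqueness, let $u\in L^\infty H^r$ be a solution with zero data, and put $v:=\chi_J(D_x)u$.
Since $\sum_j\ml C_j=0$, \eqref{Block} gives $\ml Lv=\sum_{j>J}\ml C_j$. By Lemma \ref{Lem:comm}, $\|\ml C_j\|\leqslant C(j+1)^\alpha2^{-jr}\|u\|_{H^r}$.
Using \eqref{AJ} and \eqref{U1}, we obtain
\begin{align*}
\|v(t)\|\leqslant Cw_J(t)\int_0^t\|\ml L_Jv\|\dd\tau\leqslant Cw_J(t)(J+1)^\alpha2^{-Jr}\|u\|_{L^\infty H^r}.
\end{align*}
The right-hand side tends to zero as $J\to\infty$ if $K\sqrt t\leqslant r\log2$. The argument can be restarted at any time with the same constants, so $u=0$. \qed

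\section{Counterexamples}\label{Sec:examples}
As in \cite{CDGS,CL,CC}, we place the perturbations on disjoint intervals accumulating at the origin. Let $I_\nu:=[4^{-\nu},2\cdot4^{-\nu}]$ for $\nu\geqslant1$, and let
$\sigma_1:=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, $\sigma_3:=\diag(1,-1)$.

\subsection{Proof of Theorem \ref{Thm3}(a)}
This case is the classical parametric resonance.
Choose $\zeta_\nu\in\ml C_c^\infty(I_\nu)$ with $0\leqslant\zeta_\nu\leqslant1$ and $\int\zeta_\nu\geqslant4^{-\nu-1}$. For a rapidly increasing sequence $\xi_\nu\geqslant\|\zeta_\nu'\|_{L^\infty}$, set
\begin{align*}
z(t):=\sum_\nu\zeta_\nu(t)\frac{(\log\xi_\nu)^\alpha}{\xi_\nu}e^{-2i\xi_\nu t},\qquad A:=\begin{pmatrix}1&z\\-\bar z&-1\end{pmatrix}.
\end{align*}
We arrange that $|z|\leqslant\frac12$, and that $\xi_\nu|z|\leqslant1$ on $[0,4^{-\nu}]$. The eigenvalues $\pm\sqrt{1-|z|^2}$ are then real and separated.
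The increments of the $\nu$-th term with step $\tau$ are at most $C(\log\xi_\nu)^\alpha\min\{\tau,\xi_\nu^{-1}\}\leqslant C\mu_\alpha(\tau)$. The supports are disjoint, so $A\in\ml Z_\infty^\alpha$.

The matrix $E(4^{-\nu},\xi_\nu)$ has a uniformly bounded inverse. On $I_\nu$, the equation $y'=-i\xi_\nu Ay$ has the solution
\begin{align*}
y(t)=\exp\Bigl((\log\xi_\nu)^\alpha\int_0^t\zeta_\nu\dd\tau\Bigr)\bigl(e^{-i\xi_\nu t},\,ie^{i\xi_\nu t}\bigr)^{\mathsf T}.
\end{align*}
This gives \eqref{Lower} with $t_\nu=2\cdot4^{-\nu}$ if $\xi_\nu$ is large enough. \qed

\subsection{Proof of Theorem \ref{Thm3}(b)}
For a bounded Lipschitz function $b$ chosen below, we set
\begin{align*}
\varphi(t):=\sum_{m\geqslant1}m^\alpha2^{-m}\sin(2^{m+1}\pi t),\quad D:=\diag(e^\varphi,e^{-\varphi}),\quad S:=D^2,\quad A:=bD^{-1}\sigma_1D .
\end{align*}
The function $\varphi$ is $\frac12$-H\"older, and
\begin{align*}
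|\delta_\tau^2\varphi|\leqslant C\sum_mm^\alpha2^{-m}\min\{1,4^m\tau^2\}\leqslant C\mu_\alpha(\tau).
\end{align*}
Hence $S,A\in\ml Z^\alpha_\infty$. Since $SA=b\sigma_1$, Hypothesis \ref{HypB} holds.
We will use short pulses of $b$ to exchange the two components, so that every increment of $\varphi$ increases the energy.

\emph{Step 1: the variation of $\varphi$.}
Let $J=J_\nu>2\nu$ be large, with $J_{\nu+1}\geqslant2J_\nu$, and let $\tau:=2^{-J}$. Then
\begin{align*}
\frac{\varphi(t+\tau)-\varphi(t)}\tau=\sum_{m=1}^{J-1}c_m\cos\bigl(2^{m+1}\pi(t+\tfrac\tau2)\bigr),\qquad c_m:=m^\alpha2^{J-m+1}\sin(2^{m-J}\pi),
\end{align*}
and $4m^\alpha\leqslant c_m\leqslant2\pi m^\alpha$.
The terms with $m<2\nu$ are bounded independently of $J$. The others form a lacunary sum with period $|I_\nu|$.
For such sums, the normalized $L^1$ and $L^2$ norms over a period are equivalent, with absolute constants \cite[Chapter V, Theorem 8.20]{Zygmund}. Thus, for large $J$,
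\begin{align*}
\frac1\tau\int_{I_\nu}|\varphi(t+\tau)-\varphi(t)|\dd t\geqslant c4^{-\nu}J^\beta .
\end{align*}
By averaging over $\tau_0\in[4^{-\nu},4^{-\nu}+\tau]$, we find points $\tau_i=\tau_0+i\tau$, $0\leqslant i\leqslant L:=2^{J-2\nu}$, such that
\begin{align*}
V:=\sum_{i=0}^{L-1}|d_i|\geqslant c4^{-\nu}J^\beta,\qquad d_i:=\varphi(\tau_{i+1})-\varphi(\tau_i).
\end{align*}

\emph{Step 2: the pulses.}
Put $\xi_\nu:=\tau^{-8}$ and $t_\nu:=\tau_L\leqslant3\cdot4^{-\nu}$.
Let $z_i$ be the first coordinate vector if $d_i\geqslant0$, and the second one otherwise.
Whenever $1\leqslant i<L$ and $z_i\neq z_{i-1}$, let $b$ be the symmetric tent function on $[\tau_i,\tau_i+\tau^4]$ with integral $\pi/(2\xi_\nu)$.
We do this for every $\nu$ and set $b=0$ elsewhere. All tents have slopes $\pm2\pi$, so $b$ is Lipschitz.

\emph{Step 3: the growth.}
On a pulse we have $|\varphi-\varphi(\tau_i)|\leqslant C\tau^2$. Freezing $\varphi$ there and using Gronwall's inequality, we find that $Y(t):=D(t)E(t,\xi_\nu)$ satisfies
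\begin{align*}
Y(\tau_{i+1})=\bigl(M_i+O(\tau^2)\bigr)Y(\tau_i),\qquad M_i:=\diag(e^{d_i},e^{-d_i})P_i .
\end{align*}
Here $P_i=\exp(-\frac{\pi}2\sqrt{-1}\,\sigma_1)$, a unimodular multiple of $\sigma_1$, if a pulse starts at $\tau_i$, and $P_i=\I$ otherwise.
By construction, $|M_i|=e^{|d_i|}\geqslant1$ and $|M_{L-1}\cdots M_0z_0|=e^V$.
The errors change the product by at most $((1+C\tau^2)^L-1)e^V\leqslant\frac12e^V$.
Finally,
\begin{align*}
\xi_\nu\int_0^{\tau_0}b\dd t\leqslant C\sum_{\nu'>\nu}2^{8J_\nu-7J_{\nu'}}\leqslant C,
\end{align*}
so $Y(\tau_0)$ has a uniformly bounded inverse. Therefore $|E(t_\nu,\xi_\nu)|\geqslant c\exp(c4^{-\nu}J_\nu^\beta)$.
Since $\log\xi_\nu=8J_\nu\log2$, this gives \eqref{Lower} if $J_\nu$ is large enough. \qed

\subsection{The integrability exponent}
Tarama's theorem for the wave equation allows $p=1$. Likewise, \cite{CR} gives no loss under the bounds $t|\partial_ta|+t^2|\partial_t^2a|\leqslant C$, without continuity at $t=0$. Neither statement extends to strictly hyperbolic systems.

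\begin{prop}
There is a real $2\times2$ matrix $A(t)$, smooth for $t\neq0$ and with eigenvalues $\pm1$, such that $|\partial_t^kA|\leqslant C|t|^{-k}$ for $k\leqslant2$, $\|\delta^2_\tau A\|_{L^1}\leqslant C\tau$, and $|E(T,\xi)|\geqslant c\xi$ for large $\xi$.
\end{prop}
\begin{proof}
Let $\Gamma:=\left(\begin{smallmatrix}-1&2\\-1&1\end{smallmatrix}\right)$. Since $\Gamma^2=-\I$, the matrix $R(t):=\exp(\Gamma\log|t|)$ and its inverse are bounded.
The matrix $A:=R\sigma_3R^{-1}$ satisfies the derivative bounds. They imply the $L^1$ bound after splitting the integral at $|t|=2\tau$.

The matrix $\Gamma+\sigma_3$ is off-diagonal, so there is $Y$ with $i[\sigma_3,Y]=-\Gamma-\sigma_3$.
For $t\geqslant t_0:=C_1/\xi$, the substitution $y=tR(t)(\I+(\xi t)^{-1}Y)v$ turns $y'=-i\xi Ay$ into
\begin{align*}
v'=\bigl(-i\xi\sigma_3+t^{-1}(\sigma_3-\I)+O(\xi^{-1}t^{-2})\bigr)v .
\end{align*}
Without the remainder, the propagator is a contraction which preserves the length of $(1,0)^{\mathsf T}$. The remainder has integral $O(1/C_1)$.
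For $C_1$ large and $v(t_0)=(1,0)^{\mathsf T}$, we get $|v(T)|\geqslant\frac12$, and so $|y(T)|\geqslant c\xi|y(t_0)|$.
Since $E(t_0,\xi)$ has a uniformly bounded inverse, the claim follows.
\end{proof}

\subsection{The spatial regularity}
The first differences in (Z1) cannot be replaced by second differences, because transport equations with such coefficients lose regularity; see \cite{BC}.
The same mechanism works for the wave equation. It was asked in \cite[Section 1]{CDFM2} whether the estimate without loss proved there for $s=\frac12$ holds on an interval of indices. The answer is negative.

\begin{prop}
For every $s\in(0,1]\setminus\{\frac12\}$ there is a Zygmund function $a:\R^2\to[\frac12,\frac32]$ for which the inequality
\begin{align*}
\|u(T)\|_{H^s}\leqslant C\Bigl(\|u(0)\|_{H^s}+\|\partial_tu(0)\|_{H^{s-1}}+\int_0^T\|\partial_t^2u-\partial_x(a\partial_xu)\|_{H^{s-1}}\dd t\Bigr)
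\end{align*}
fails on $\ml C^2([0,T],H^\infty(\R))$ for every $C$.
\end{prop}
\begin{proof}
Choose $\gamma\neq0$ with the sign of $\frac12-s$ and with $e^{-|\gamma|T}>1-2s$.
Let $\phi$ be the Zygmund function $\gamma y\log\frac1{|y|}$, multiplied by a cut-off equal to $1$ near the origin and chosen so that $|\phi|\leqslant\frac14$. Put $a(t,x):=1+2\phi(x-t)$.
For $u(t,x)=w(t,x-t)$, we have
\begin{align*}
\partial_t^2u-\partial_x(a\partial_xu)=w_{tt}-2\partial_y(w_t+\phi w_y).
\end{align*}
Fix a nonzero $U\in\ml C_c^\infty(\R)$. Let $w:=U(e^{\gamma t}\log\frac1y-\lambda)$ for $y>0$, and $w:=0$ otherwise. For large $\lambda$, we have $w_t+\phi w_y=0$.

With $\epsilon(t):=\exp(-\lambda e^{-\gamma t})$, the function $w$ is a bump in $y/\epsilon(t)$ whose profile does not depend on $\lambda$. Hence $\|u(t)\|_{H^s}$ is comparable to $\epsilon(t)^{1/2-s}$, and
\begin{align*}
\|w_t\|+\|w_{tt}\|\leqslant C\lambda^2\epsilon(t)^{1/2}\leqslant C\epsilon(0)^{1/2-s}.
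\end{align*}
As $\partial_tu=w_t-w_y$, the right-hand side of the inequality is $O(\epsilon(0)^{1/2-s})$.
However, $(\epsilon(T)/\epsilon(0))^{1/2-s}=\exp(\lambda(1-e^{-\gamma T})(\frac12-s))$ tends to infinity with $\lambda$.
\end{proof}

\section{Final remarks}
For $p=\infty$, Theorems \ref{Thm1}--\ref{Thm3} determine the logarithmic exponent of the loss. It is $\alpha$ for constant multiplicities and $\alpha+\frac12$ for Friedrichs symmetrizable systems. Two questions are not settled here.
\begin{enumerate}
\item For $p<\infty$ and $\alpha>0$, the exponent $\alpha p'$ in Theorem \ref{Thm1}(a) comes from paths which visit many dyadic levels. Part (b) shows that additional spatial regularity lowers it to $\alpha$ for small times. We do not know whether $\alpha p'$ is optimal under (Z1) alone.
\item Theorem \ref{Thm2} uses the pointwise inequality \eqref{Density}. It would be interesting to extend it to symmetrizers $S(t,x,\xi)$ depending on the frequency, as in \cite{CDFM4}. By Theorem \ref{Thm3}(b), the exponent in that class cannot be smaller than $\alpha+\frac12$.
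\end{enumerate}

\end{document}
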